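\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsthm,amscd,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\N}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\RG}{R\Gamma}
\newcommand{\dt}{\mathrm{det}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Weil-\'etale cohomology and Tamagawa numbers]{Weil-\'etale cohomology and Tamagawa numbers of smooth projective arithmetic schemes}
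\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20 (primary) 14F30 14F42 11G40}

\begin{abstract}
We give a short proof of the theorem of Flach and Morin that, for a smooth projective scheme over a number ring, their Weil-\'etale conjecture on Zeta-values is equivalent to the Tamagawa number conjecture. At each prime the two conjectures are compared by computing the index of one subcomplex of the de Rham--Witt complex. No special value formula over finite fields is used, and the hypothesis of semisimplicity of Frobenius is no longer needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{Li05} and \cite{Li09} Lichtenbaum proposed to express special values of Zeta-functions as Euler characteristics of Weil-\'etale cohomology. For smooth projective varieties over finite fields Geisser \cite{Ge04b} did this at all integers, under a finite generation hypothesis, by means of a formula of Milne \cite{Mi86}. Morin \cite{Mo14} treated proper regular arithmetic schemes at $s=0$, and Flach and Morin \cite{FM} went on to formulate a conjecture for such schemes at any integer $n$.

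The main theorem of Flach and Morin \cite[\S5.6]{FM} concerns smooth projective schemes over number rings. It states that their conjecture is then equivalent to the Tamagawa number conjecture of Bloch--Kato \cite{BK} and Fontaine--Perrin-Riou \cite{FPR}, provided that for every $p$ the eigenvalue $p^n$ of the crystalline Frobenius is semisimple. Their proof expresses the discrepancy between the two conjectures at $p$ through the leading coefficient of the Zeta-function of the fibre over $p$, and then evaluates this coefficient by Milne's formula. Both steps require semisimplicity. We show here that both can be omitted, because the discrepancy can be read off from the de Rham--Witt complex. The notation in the following statement is that of \cite{FM} and is recalled in sections \ref{sec:weil} and \ref{sec:values}.

\begin{thm}\label{main}
Let $F$ be a number field, $\X$ a connected scheme of dimension $d$, smooth and projective over $\co_F$, and $n\in\bz$. Assume ${\bf L}(\Xb_{et},n)$, ${\bf L}(\Xb_{et},d-n)$ and ${\bf B}(\X,n)$. Then for every prime $p$ one has
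\begin{equation}\label{mainid}
\vartheta_p\bigl(\Delta(\X/\bz,n)\otimes\bz_p\bigr)=c_p(\X,n)\cdot\dt_{\bz_p}\RG_c(\X[1/p],\bz_p(n)).
\end{equation}
The special value conjecture of Flach and Morin holds for $(\X,n)$ if and only if the Tamagawa number conjecture for the motive $h(\X_F)(n)$ holds at all primes $p$.
\end{thm}

Let $Y$ be the reduced fibre of $\X$ over $p$. The identity (\ref{mainid}) comes from two observations.
\begin{itemize}
\item[a)] The determinant of compactly supported Weil-\'etale cohomology, tensored with $\bz_p$, is the product of the determinants of $\RG_c(\X[1/p],\bz_p(n))$ and $\RG(\X_{\bz_p},\bz_p(n))$. This is a Mayer--Vietoris argument, in which the corrections at the real places cancel.
\item[b)] The Nygaard complex $\N^n$ has two maps to $W\Omega^\bullet_Y$. The fibre of $1-\phi/p^n$ computes $\RG(Y,\bz_p(n))$, and the cokernel of the inclusion has Milne's correcting factor as its Euler characteristic. The trivialization at $p$ prescribed by the Tamagawa number conjecture amounts to replacing the first map by the second.
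\end{itemize}

We add some comments on the relation to earlier work.
\begin{itemize}
\item[1)] Semisimplicity was removed from Milne's formula by Hyslop \cite{Hy}, using $K$-theory, and by Mondal \cite{Mon}, using $F$-gauges and stable Bockstein characteristics; see also \cite{Il26}. Observation b) is closest to \cite{Hy}. It is a determinant form of the comparison of the two maps on the Nygaard filtration which underlies these papers, and that idea is not ours. A related comparison of syntomic cohomology with an additive variant occurs in \cite{FKM}, and Milne's factor was first interpreted as an Euler characteristic of this kind in \cite{Mo16}. Our point is that the determinant form is exactly what Theorem \ref{main} requires, and that it follows in a page from the basic identities of the de Rham--Witt complex. We use none of the results of these papers.
\item[2)] From \cite{FM} we take only the constructions which enter the statement of the two conjectures. The definitions of $c_p(\X,n)$ and $\vartheta_p$ depend on comparison theorems of $p$-adic Hodge theory. We quote these, from the same sources as \cite{FM}, in Theorem \ref{hodge}; they are rational statements and say nothing about the lattices in (\ref{mainid}). We need neither localization on the Artin--Verdier topos nor Deligne's decomposition theorem.
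\item[3)] The formula displayed for the correction factor $C(\X,n)$ in \cite[\S5.5]{FM} has a misprint in the sign of the exponent. We use the normalization which gives the values of $C(\X,n)$ stated in that paper, see Remark \ref{signrem}.
\end{itemize}

The paper is organized as follows. In section \ref{sec:weil} we recall the fundamental line and prove a). In section \ref{sec:fibre}, which is independent of the others, we prove b). In section \ref{sec:selmer} we relate $p$-adic motivic cohomology to Selmer complexes. In section \ref{sec:values} we state the two conjectures and prove Theorem \ref{main}.

\section{Weil-\'etale cohomology and its $p$-adic completion}\label{sec:weil}

Throughout the paper $\pi:\X\to\Spec(\co_F)$ and $n$ are as in Theorem \ref{main}, and $p$ is an arbitrary prime. We set $U=\Spec(\co_F[1/p])$ and $Y=(\X_{\bF_p})^{\mathrm{red}}$. The scheme $Y$ is the disjoint union of the fibres of $\pi$ above $p$, so it is smooth and projective over $\bF_p$.

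\subsection{Notations}
Diagrams of complexes are understood in the derived $\infty$-category, and $[A\to B]$ denotes a mapping fibre. We use the determinant functor of \cite{KnM} over $\bz$, $\bz_p$ and fields. It attaches to an exact triangle $A\to B\to C$ of perfect complexes an isomorphism $\dt\, B\cong\dt\, A\otimes\dt\, C$, compatibly with isomorphisms and with finite filtrations of triangles. Since all our assertions concern lattices, we ignore signs.

For $n\geq0$ let $\bz(n)$ be Bloch's cycle complex on the \'etale site. For $n<0$ let $\bz(n)=\bigoplus_l j_{l,!}\,\mu_{l^\infty}^{\otimes n}[-1]$, where $j_l$ is the inclusion of the locus on which the prime $l$ is invertible. We put $C^\wedge=\mathrm{holim}_r\,C\otimes^L\bz/p^r$ for a complex $C$, and for a scheme $Z$
\[\RG(Z,\bz_p(n))=\RG(Z_{et},\bz(n))^\wedge,\qquad \RG(Z,\bq_p(n))=\RG(Z,\bz_p(n))_\bq .\]

\subsection{The fundamental line}\label{sec:line}
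We recall the definitions of \cite[\S\S3.3, 3.8, 5.2]{FM}. There are maps
\[\RG(\X_{et},\bz(n))\xrightarrow{\ b\ }B:=\RG(G_\br,\X(\bc),(2\pi i)^n\bz)\longrightarrow T .\]
Here $b$ is the Betti realization. Under Artin's comparison isomorphism $B^\wedge\cong\RG(\X_\br,\bz_p(n))$ its completion is restriction to $\X_\br$. The complex $T$ is the cohomology of $\X(\br)$ with coefficients in the truncation $\tau^{>n}$ of the Tate cohomology complex of $(2\pi i)^n\bz$. We only need to know that its cohomology groups are finite. One sets
\[\RG(\Xb_{et},\bz(n))=[\RG(\X_{et},\bz(n))\to T],\qquad \RG_W(\X_\infty,\bz(n))=[B\to T].\]
The second complex is perfect. Hypothesis ${\bf L}(\Xb_{et},n)$ says that the cohomology of the first is finitely generated in degrees $\leq 2n+1$ and zero in sufficiently negative degrees. Under this hypothesis for $n$ and $d-n$, Weil-\'etale cohomology is a perfect complex defined by an exact triangle
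\begin{equation}\label{wdef}
\RG(\X,\bq(d-n))^*[-2d-2]\to\RG(\Xb_{et},\bz(n))\to\RG_W(\Xb,\bz(n))\to
\end{equation}
where $*$ is the linear dual and the first map comes from Artin--Verdier duality. Let
\[\ft:=\RG(\X_{Zar},L\Omega^\bullet_{\X/\bz}/\mathrm{Fil}^n)\]
be derived de Rham cohomology modulo the Hodge filtration. It is a perfect complex with $\ft_\bq=\RG_{dR}(\X_\bq/\bq)/\mathrm{Fil}^n$. The fundamental line is
\[\Delta=\Delta(\X/\bz,n):=\dt_\bz\RG_W(\Xb,\bz(n))\otimes\dt_\bz^{-1}\RG_W(\X_\infty,\bz(n))\otimes\dt_\bz\,\ft ,\]
the first two factors being the determinant of $\RG_{W,c}(\X,\bz(n))$.

Hypothesis ${\bf B}(\X,n)$ identifies the mapping fibre of the Beilinson regulator
\[\RG(\X,\bq(n))_\br\to\RG_{\mathcal D}(\X_{/\br},\br(n))=[B_\br\to\ft_\br]\]
with $\RG(\X,\bq(d-n))_\br^*[-2d]$ by means of the natural pairing. Together with (\ref{wdef}) this gives an isomorphism $\lambda_\infty:\br\xrightarrow{\sim}\Delta_\br$.

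\subsection{The complex $\RG_c(\X[1/p],\bz_p(n))$}
Cohomology with compact support is
\[\RG_c(\X[1/p],\bz_p(n))=\bigl[\RG(\X[1/p],\bz_p(n))\to\RG(\X_{\bq_p},\bz_p(n))\oplus\RG(\X_\br,\bz_p(n))\bigr].\]
It equals $\RG_c(U,R\pi_*\bz_p(n))$ and is a perfect complex of $\bz_p$-modules, also for $p=2$ \cite[\S3]{BF}.

Let $Z$ be $\X$ or $\X_{\bz_p}$, with the immersions $i:Y\to Z$ and $j:Z[1/p]\to Z$. By Geisser \cite[Thms.~1.2, 1.3]{Ge04a} and the theorem of Rost and Voevodsky, one has $j^*\bz/p^r(n)\cong\mu_{p^r}^{\otimes n}$, and for $n\geq0$ there is an exact triangle
\begin{equation}\label{geisser}
i^*\bz/p^r(n)\to\tau^{\leq n}i^*Rj_*\mu_{p^r}^{\otimes n}\xrightarrow{\ \mathrm{res}\ }W_r\Omega^{n-1}_{Y,\log}[-n]\to
\end{equation}
where $\mathrm{res}$ is the residue map along $Y$. For $n<0$ one has $i^*\bz/p^r(n)=0$ by definition.

\begin{lem}\label{mv}
The following square is homotopy cartesian.
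\[\begin{CD}
\RG(\X,\bz_p(n))@>>>\RG(\X[1/p],\bz_p(n))\\
@VVV @VVV\\
\RG(\X_{\bz_p},\bz_p(n))@>>>\RG(\X_{\bq_p},\bz_p(n))
\end{CD}\]
\end{lem}

\begin{proof}
We may work modulo $p^r$. The cone of each row is then the cohomology of $Y$ with coefficients in the cone of $i^*\bz/p^r(n)\to i^*Rj_*\mu_{p^r}^{\otimes n}$. So it suffices to show that pullback from $\X$ to $\X_{\bz_p}$ is an isomorphism on these two complexes of sheaves, and by (\ref{geisser}) it suffices to treat the second. Its stalks are $\RG(R[1/p],\mu_{p^r}^{\otimes n})$, where $R$ is a strict local ring at a point of $Y$. As in \cite[App.~B]{FM} we apply the theorem of Gabber and Fujiwara \cite[Cor.~6.6.4]{Fu}: for a noetherian ring $R$ which is henselian along $p$, this cohomology does not change when $R$ is replaced by its $p$-adic completion. The strict local rings of $\X$ and $\X_{\bz_p}$ at a point of $Y$ have the same $p$-adic completion.
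\end{proof}

In particular there is an exact triangle
\begin{equation}\label{global}
\RG_c(\X[1/p],\bq_p(n))\to\RG(\X,\bq_p(n))\to\RG(\X_{\bz_p},\bq_p(n))\oplus\RG(\X_\br,\bq_p(n))\to .
\end{equation}

\begin{prop}\label{completion}
Completion at $p$ induces isomorphisms
\begin{equation}\label{reg}
\RG_W(\Xb,\bz(n))_{\bq_p}\cong\RG(\X,\bq_p(n)),\qquad \RG_W(\X_\infty,\bz(n))_{\bq_p}\cong\RG(\X_\br,\bq_p(n)).
\end{equation}
The complex $\RG(\X_{\bz_p},\bz_p(n))$ is perfect, and there is an isomorphism
\[\iota:\Delta\otimes\bz_p\xrightarrow{\sim}\dt_{\bz_p}\RG_c(\X[1/p],\bz_p(n))\otimes\dt_{\bz_p}\RG(\X_{\bz_p},\bz_p(n))\otimes\dt_{\bz_p}\ft_{\bz_p}\]
such that $\iota_\bq$ is induced by (\ref{reg}) and (\ref{global}).
\end{prop}

\begin{proof}
Completion kills complexes of $\bq$-vector spaces, and on perfect complexes it is $-\otimes\bz_p$. So the definitions give
\begin{align*}
\RG_W(\Xb,\bz(n))_{\bz_p}&\cong[\RG(\X,\bz_p(n))\to T^\wedge],\\
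\RG_W(\X_\infty,\bz(n))_{\bz_p}&\cong[\RG(\X_\br,\bz_p(n))\to T^\wedge].
\end{align*}
Since $(T^\wedge)_\bq=0$ we obtain (\ref{reg}). Restriction to $\X_\br$ maps the first of these complexes to the second, with fibre
\[E=[\RG(\X,\bz_p(n))\to\RG(\X_\br,\bz_p(n))].\]
Hence $E$ is perfect and $\Delta\otimes\bz_p\cong\dt_{\bz_p}E\otimes\dt_{\bz_p}\ft_{\bz_p}$. By Lemma \ref{mv} there is an exact triangle
\[\RG_c(\X[1/p],\bz_p(n))\to E\to\RG(\X_{\bz_p},\bz_p(n))\to\]
which shows that its last term is perfect and defines $\iota$. After inverting $p$, the two triangles just used arise from (\ref{global}) by taking the two summands of its last term one at a time. This gives the description of $\iota_\bq$.
\end{proof}

\section{The special fibre and Milne's correcting factor}\label{sec:fibre}

In this section $Y$ can be any smooth proper scheme over $\bF_p$. The exponent of Milne's correcting factor is
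\[\chi(Y,\co,n)=\sum_{i\leq n,\ j}(-1)^{i+j}(n-i)\dim_{\bF_p}H^j(Y,\Omega^i_Y).\]

\subsection{The complex $\N^n$}
Let $W\Omega^\bullet=\varprojlim_r W_r\Omega^\bullet_Y$ be the de Rham--Witt complex on $Y_{Zar}$, with its operators $\sF$ and $\sV$. We use the following facts from \cite[I.2, I.3, II.1, II.2]{Il79}. The sheaves $W\Omega^i$ have no $p$-torsion, and $p$ and $\sV$ are topologically nilpotent on them. One has $\sF\sV=\sV\sF=p$, $\sF d\sV=d$, $\sV d=p\,d\sV$ and
\begin{equation}\label{drw}
d^{-1}(pW\Omega^{i+1})=\sF W\Omega^i,\qquad W\Omega^i/(\sV W\Omega^i+d\sV W\Omega^{i-1})=\Omega^i_Y .
\end{equation}
The complex $\RG(Y,W\Omega^\bullet)$ is the crystalline cohomology of $Y$. It is perfect over $\bz_p$, and its Frobenius is induced by the endomorphism $\phi$ of $W\Omega^\bullet$ which is $p^i\sF$ in degree $i$. Finally, $\bz/p^r(n)\cong W_r\Omega^n_{Y,\log}[-n]$ by \cite[Thm.~8.5]{GL}, and $1-\sF$ is surjective on the \'etale pro-sheaf $W_\bullet\Omega^n_Y$ with kernel $W_\bullet\Omega^n_{Y,\log}$ by \cite[I.5.7.2]{Il79}. Therefore
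\begin{equation}\label{log}
\RG(Y,\bz_p(n))\cong\bigl[\RG(Y,W\Omega^n)\xrightarrow{1-\sF}\RG(Y,W\Omega^n)\bigr][-n].
\end{equation}
For $n<0$ both sides of (\ref{log}) are zero.

Following Nygaard \cite{Ny}, let $\N^n\subseteq W\Omega^\bullet$ be the subcomplex which is $p^{n-1-i}\sV W\Omega^i$ in degrees $i<n$ and $W\Omega^i$ in degrees $i\geq n$. Then $\phi_n:=\phi/p^n$ is a map of complexes $\N^n\to W\Omega^\bullet$. The next two lemmas are standard, compare \cite[\S8.1]{BMS}. We include their proofs.

\begin{lem}\label{fibre}
There is a canonical isomorphism
\[\RG(Y,\bz_p(n))\cong\bigl[\RG(Y,\N^n)\xrightarrow{1-\phi_n}\RG(Y,W\Omega^\bullet)\bigr].\]
\end{lem}

\begin{proof}
In degree $i>n$ the map $1-\phi_n$ is $1-p^{i-n}\sF$. In degree $i<n$ it sends $p^{n-1-i}\sV x$ to $(p^{n-1-i}\sV-1)x$. In both cases a geometric series shows that it is bijective. Hence the maps $\N^n\leftarrow W\Omega^{\geq n}\to W\Omega^n[-n]$ identify its mapping fibre with that of $1-\sF$ on $W\Omega^n[-n]$, and we conclude by (\ref{log}).
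\end{proof}

\begin{lem}\label{length}
The groups $H^j(Y,W\Omega^\bullet/\N^n)$ are finite, and the alternating sum of their lengths is $\chi(Y,\co,n)$.
\end{lem}

\begin{proof}
For $n\leq0$ the quotient is zero. For $m\geq0$ the absence of $p$-torsion gives an exact sequence
\[0\to W\Omega^\bullet/\N^m\xrightarrow{\ p\ }W\Omega^\bullet/\N^{m+1}\to Q_m\to0\]
where
\[Q_m=\bigl(W\Omega^0/p\to\cdots\to W\Omega^{m-1}/p\to W\Omega^m/\sV W\Omega^m\bigr).\]
Put $Q_{-1}=0$. The kernel of the surjection $Q_m\to Q_{m-1}$ is the complex
\[\sV W\Omega^{m-1}/pW\Omega^{m-1}\xrightarrow{\ d\ }W\Omega^m/\sV W\Omega^m\]
in degrees $m-1$ and $m$. By (\ref{drw}) this differential has cokernel $\Omega_Y^m$. It is also injective. Indeed, applying $\sF$ to $d\sV x=\sV y$ gives $dx=py$, so $x\in\sF W\Omega^{m-1}$ by (\ref{drw}) and $\sV x\in pW\Omega^{m-1}$. Thus $Q_m$ is a successive extension of the $\Omega_Y^i[-i]$ for $0\leq i\leq m$. Consequently $W\Omega^\bullet/\N^n$ is a successive extension of the $\Omega_Y^i[-i]$ for $0\leq i<n$, each taken $n-i$ times.
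\end{proof}

\subsection{The determinant of $\RG(Y,\bz_p(n))$}
Set $D=\RG(Y,W\Omega^\bullet)_\bq$. By Lemma \ref{length} the inclusion of $\N^n$ induces $\RG(Y,\N^n)_\bq\cong D$, so Lemma \ref{fibre} yields the usual isomorphism
\begin{equation}\label{ratfibre}
\RG(Y,\bq_p(n))\cong[D\xrightarrow{1-\phi_n}D].
\end{equation}
The identity map of $D$ then gives a trivialization
\[\tau:\dt_{\bq_p}\RG(Y,\bq_p(n))\cong\dt_{\bq_p}D\otimes\dt_{\bq_p}^{-1}D\cong\bq_p .\]

\begin{prop}\label{key}
One has $\tau\bigl(\dt_{\bz_p}\RG(Y,\bz_p(n))\bigr)=p^{\chi(Y,\co,n)}\,\bz_p$.
\end{prop}

\begin{proof}
By Lemma \ref{length} the complex $\RG(Y,\N^n)$ is perfect and
\[\dt_{\bz_p}\RG(Y,\N^n)=p^{\chi(Y,\co,n)}\cdot\dt_{\bz_p}\RG(Y,W\Omega^\bullet)\]
inside $\dt_{\bq_p}D$. By Lemma \ref{fibre} the first isomorphism in the definition of $\tau$ carries the lattice $\dt_{\bz_p}\RG(Y,\bz_p(n))$ to $\dt_{\bz_p}\RG(Y,\N^n)\otimes\dt^{-1}_{\bz_p}\RG(Y,W\Omega^\bullet)$.
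\end{proof}

\section{Motivic cohomology and Selmer complexes}\label{sec:selmer}

Throughout this section $A$ denotes the complex $R\pi_*\bq_p(n)$ on $U$. Its cohomology sheaves are lisse and correspond to the Galois representations $V^i=H^i(\X\otimes_{\co_F}\overline F,\bq_p(n))$. We write $F_{\bq_p}=\prod_{v\mid p}F_v$, and local invariants at $p$ are always summed over $v\mid p$.

\subsection{The complex $\RG_f(F,V)$}
We recall the following from \cite{FPR} and \cite[\S3]{BF}. For $V=V^i$ put $t(V)=D_{dR}(V)/\mathrm{Fil}^0$, $V^+=\bigoplus_{v\mid\infty}H^0(F_v,V)$ and
\[\RG_f(F_{\bq_p},V)=\bigl[D_{cris}(V)\xrightarrow{(1-\phi,\,\mathrm{can})}D_{cris}(V)\oplus t(V)\bigr].\]
The fundamental exact sequence of $p$-adic Hodge theory gives a map $\RG_f(F_{\bq_p},V)\to\RG(F_{\bq_p},V)$, which is bijective on $H^0$ and injective on $H^1$. The Selmer complex is
\[\RG_f(F,V)=\bigl[\RG(U,V)\oplus\RG_f(F_{\bq_p},V)\to\RG(F_{\bq_p},V)\bigr].\]
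By construction there are exact triangles
\begin{gather}
\RG_c(U,V)\to\RG_f(F,V)\to\RG_f(F_{\bq_p},V)\oplus V^+\to\label{selglobal}\\
t(V)[-1]\to\RG_f(F_{\bq_p},V)\to\bigl[D_{cris}(V)\xrightarrow{1-\phi}D_{cris}(V)\bigr]\to .\label{sellocal}
\end{gather}
Trivializing the determinant of the last term by the identity map of $D_{cris}(V)$, one obtains
\[\theta(V):\dt_{\bq_p}\RG_f(F,V)\otimes\dt_{\bq_p}^{-1}V^+\otimes\dt_{\bq_p}t(V)\xrightarrow{\sim}\dt_{\bq_p}\RG_c(U,V).\]

\subsection{Syntomic cohomology}
Consider the complex
\[S=\bigl[D\xrightarrow{(1-\phi_n,\,\mathrm{can})}D\oplus\ft_{\bq_p}\bigr]\]
where $\mathrm{can}$ comes from the comparison of crystalline and de Rham cohomology. We filter $S$ by applying $\tau^{\leq i}$ to $D$ and $\ft_{\bq_p}$. The crystalline comparison theorem \cite{Ts} identifies $(H^i(D),\phi_n)$ with $(D_{cris}(V^i),\phi)$ and $H^i(\ft_{\bq_p})$ with $t(V^i)$. So the graded pieces of $S$ are the complexes $\RG_f(F_{\bq_p},V^i)[-i]$. The long exact sequence of the mapping fibre $S$ breaks up into exact sequences
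\begin{equation}\label{ses}
0\to H^1_f(F_{\bq_p},V^{i-1})\to H^i(S)\to H^0(F_{\bq_p},V^i)\to0 .
\end{equation}
As we work over a field, this shows that the filtration of $S$ splits.

The following theorem collects the results we quote on syntomic cohomology.

\begin{thm}\label{hodge}
Let $n\geq0$, and let $\mathscr S_r(n)$ be the syntomic complex modulo $p^r$ of $\X_{\bz_p}$, without log structure, viewed on $Y_{et}$.
\begin{itemize}
\item[a)] One has $(\mathrm{holim}_r\,\RG(Y,\mathscr S_r(n)))_\bq\cong S$. Hence the Fontaine--Messing period map induces a map $\rho:S\to\RG(\X_{\bq_p},\bq_p(n))=\RG(F_{\bq_p},A)$.
\item[b)] The period map identifies $\mathscr S_r(n)$ with the mapping fibre of the map $\mathrm{res}$ in (\ref{geisser}), up to a power of $p$ which does not depend on $r$.
\item[c)] The map $H^i(\rho)$ carries the filtration (\ref{ses}) to the Hochschild--Serre filtration. It induces the identity of $H^0(F_{\bq_p},V^i)$ and the inclusion of $H^1_f(F_{\bq_p},V^{i-1})$ in $H^1(F_{\bq_p},V^{i-1})$.
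\end{itemize}
\end{thm}

For a) see \cite{KM} and \cite[\S3]{NN}. Part b) is \cite[Thm.~1.1]{CN} combined with \cite[Thm.~3.2]{EN}; see also \cite[Thm.~1.2]{EN}. Part c) is the good reduction case of \cite[Thm.~A (5), (6)]{NN}. In that case the monodromy operator vanishes, and $S$ is the upper row of the square which computes the syntomic cohomology of loc.~cit. The agreement of the period map used there with that of Fontaine and Messing is shown in \cite{Ni}.

For $n<0$ the complex $S$ is acyclic, by (\ref{ratfibre}) and because $\ft=0$, and we put $\rho=0$.

\begin{cor}\label{local}
For every $n\in\bz$ the map $\rho$ lifts to an isomorphism $S\cong\RG(\X_{\bz_p},\bq_p(n))$, which is unique in the derived category.
\end{cor}

\begin{proof}
By proper base change $\RG(\X_{\bz_p},\bz/p^r(n))=\RG(Y,i^*\bz/p^r(n))$. This vanishes for $n<0$. For $n\geq0$ we compare b) with (\ref{geisser}), pass to the limit over $r$ and invert $p$. The lift is unique since $\rho$ is injective on cohomology by c).
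\end{proof}

With (\ref{ratfibre}) and Corollary \ref{local}, the definition of $S$ gives an exact triangle
\begin{equation}\label{dp}
\ft_{\bq_p}[-1]\to\RG(\X_{\bz_p},\bq_p(n))\to\RG(Y,\bq_p(n))\to .
\end{equation}
This is the triangle called ${\bf D}_p(\X,n)$ in \cite[\S5.4, App.~B]{FM}. By construction it is filtered, and its $i$-th graded piece is the triangle (\ref{sellocal}) for $V^i$, shifted by $[-i]$.

\subsection{The Leray filtration}
The outer terms of (\ref{global}) are filtered, the summand $\RG(\X_{\bz_p},\bq_p(n))\cong S$ as above and the other complexes by the truncations $\tau^{\leq i}A$.

\begin{prop}\label{leray}
These filtrations extend to a finite filtration of the triangle (\ref{global}) whose $i$-th graded piece is the triangle (\ref{selglobal}) for $V^i$, shifted by $[-i]$.
\end{prop}

\begin{proof}
By Lemma \ref{mv} and Corollary \ref{local} we have
\[\RG(\X,\bq_p(n))\cong\bigl[\RG(U,A)\oplus S\to\RG(F_{\bq_p},A)\bigr].\]
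It therefore suffices to lift $\rho$ to a filtered map which induces the natural maps $\RG_f(F_{\bq_p},V^i)\to\RG(F_{\bq_p},V^i)$ on graded pieces. Recall that a morphism in the derived category of a field is determined by its effect on cohomology. Choose a splitting $S=\bigoplus_iS_i$ of the filtration, so that $S_i\cong\RG_f(F_{\bq_p},V^i)[-i]$ lies in degrees $i$ and $i+1$. The complex $\RG(F_{\bq_p},\tau^{>i}A)$ has no cohomology in degrees $\leq i$, and its cohomology in degree $i+1$ is $H^0(F_{\bq_p},V^{i+1})$. By Theorem \ref{hodge} c) the map from $S_i$ to this complex is zero. Hence $\rho|_{S_i}$ lifts to $\RG(F_{\bq_p},\tau^{\leq i}A)$. By c) again, its projection to $\RG(F_{\bq_p},V^i)[-i]$ is the natural map.
\end{proof}

In particular we obtain an isomorphism
\begin{equation}\label{detsel}
\dt_{\bq_p}\RG(\X,\bq_p(n))\cong\bigotimes_i\dt_{\bq_p}^{(-1)^i}\RG_f(F,V^i).
\end{equation}

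\begin{rem}\label{choice}
Since determinants are multiplicative in (\ref{global}) and (\ref{selglobal}), the isomorphism (\ref{detsel}) is determined by the filtrations of the outer terms of (\ref{global}), and so involves no choice. In \cite[\S5.6]{FM} these filtrations are split by Deligne's theorem, and the splittings are extended to an isomorphism of (\ref{global}) with the direct sum of the shifted triangles (\ref{selglobal}). For the same reason, any such isomorphism induces (\ref{detsel}) on determinants.
\end{rem}

\section{Special values of Zeta-functions}\label{sec:values}

Both conjectures in this section presuppose that $\zeta(\X,s)$ has a meromorphic continuation to $s=n$. We denote its leading coefficient there by $\zeta^*(\X,n)$ and set
\[z:=\lambda_\infty\bigl(\zeta^*(\X,n)^{-1}\bigr)\in\Delta_\br .\]

\subsection{The conjecture of Flach and Morin}
The triangle (\ref{dp}) gives an isomorphism
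\[\lambda_p:\dt_{\bq_p}\RG(\X_{\bz_p},\bq_p(n))\otimes\dt_{\bq_p}\ft_{\bq_p}\xrightarrow{\sim}\dt_{\bq_p}\RG(Y,\bq_p(n)).\]

\begin{defn}[{\cite[\S5.4]{FM}}]
The class $d_p(\X,n)\in\bq_p^\times/\bz_p^\times$ is defined by
\begin{equation}\label{ddef}
\lambda_p\bigl(\dt_{\bz_p}\RG(\X_{\bz_p},\bz_p(n))\otimes\dt_{\bz_p}\ft_{\bz_p}\bigr)=d_p(\X,n)\cdot\dt_{\bz_p}\RG(Y,\bz_p(n)),
\end{equation}
and the local factor is $c_p(\X,n)=p^{\chi(Y,\co,n)}\,d_p(\X,n)$.
\end{defn}

The correction factor is the rational number
\begin{equation}\label{Cdef}
C(\X,n)=\prod_p p^{\,v_p(c_p(\X,n))}.
\end{equation}
The finiteness of this product belongs to the formulation of the conjecture and is verified in \cite[\S5.4]{FM}. Our argument does not depend on that verification.

\begin{conj}[{\cite[\S5.5]{FM}}]\label{fmconj}
One has $C(\X,n)\cdot z\cdot\bz=\Delta$.
\end{conj}

\begin{rem}\label{signrem}
In \cite[\S5.5]{FM} the product (\ref{Cdef}) is displayed with the exponent $-v_p$. This is inconsistent with the convention (\ref{ddef}) of the same paper. Indeed, for $\X=\Spec(\bz)$ and $n\geq1$ the computation in \cite[\S5.8.3]{FM} gives $c_p(\X,n)=(n-1)!^{-1}$ modulo $\bz_p^\times$ for all $p$. The value of $C(\X,n)$ which is stated there and in the introduction of \cite{FM}, and which is used in the formula for $\zeta(n)$, is also $(n-1)!^{-1}$. This is the value given by (\ref{Cdef}).
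\end{rem}

\subsection{Equivalence with the Tamagawa number conjecture}
We state the Tamagawa number conjecture for the total motive $h(\X_F)(n)$ with the conventions of \cite[\S5.6]{FM}. Since $\pi$ is smooth and proper, one has $\zeta(\X,s)=\prod_iL(h^i(\X_F),s)^{(-1)^i}$. The $f$-cohomology of the motive and of its Kummer dual is taken to be given by $H^*(\X,\bq(n))$ and $H^*(\X,\bq(d-n))$. By (\ref{wdef}) the fundamental line of Fontaine and Perrin-Riou is then $\Delta_\bq$. Its trivialization $\vartheta_\infty$ by periods, regulators and heights is the map $\lambda_\infty$ of section \ref{sec:line}, and the $p$-adic realization is (\ref{reg}). In view of Remark \ref{choice}, the isomorphism $\vartheta_p$ of loc.~cit. is the composite
\begin{align*}
\vartheta_p:\Delta_{\bq_p}&\cong\bigotimes_i\Bigl(\dt_{\bq_p}\RG_f(F,V^i)\otimes\dt^{-1}_{\bq_p}(V^i)^+\otimes\dt_{\bq_p}t(V^i)\Bigr)^{(-1)^i}\\
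&\cong\bigotimes_i\dt_{\bq_p}^{(-1)^i}\RG_c(U,V^i)\cong\dt_{\bq_p}\RG_c(\X[1/p],\bq_p(n)).
\end{align*}
The first map comes from (\ref{reg}), (\ref{detsel}) and the comparison isomorphisms, the second from the $\theta(V^i)$, and the third from the Leray filtration.

\begin{conj}[Bloch--Kato, Fontaine--Perrin-Riou]\label{tnc}
The element $z$ lies in $\Delta_\bq$, and
\[\vartheta_p(z)\cdot\bz_p=\dt_{\bz_p}\RG_c(\X[1/p],\bz_p(n)).\]
\end{conj}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\theta(V^i)$ is built from the triangle (\ref{selglobal}), the triangle (\ref{sellocal}) and the identity of $D_{cris}(V^i)$. By section \ref{sec:selmer} these are, up to the shift $[-i]$, the graded pieces of the triangle (\ref{global}), the triangle (\ref{dp}) and the identity of $D$. The latter define $\iota_\bq$, $\lambda_p$ and $\tau$ respectively. Taking the alternating product over $i$ we find
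\[\vartheta_p=\bigl(\id\otimes(\tau\circ\lambda_p)\bigr)\circ\iota_\bq .\]
Write $\Lambda=\dt_{\bz_p}\RG_c(\X[1/p],\bz_p(n))$. Applying in turn Proposition \ref{completion}, the definition (\ref{ddef}) and Proposition \ref{key}, we obtain
\begin{align*}
\vartheta_p(\Delta\otimes\bz_p)
&=\tau\lambda_p\bigl(\dt_{\bz_p}\RG(\X_{\bz_p},\bz_p(n))\otimes\dt_{\bz_p}\ft_{\bz_p}\bigr)\cdot\Lambda\\
&=d_p(\X,n)\cdot\tau\bigl(\dt_{\bz_p}\RG(Y,\bz_p(n))\bigr)\cdot\Lambda\\
&=d_p(\X,n)\cdot p^{\chi(Y,\co,n)}\cdot\Lambda\\
&=c_p(\X,n)\cdot\Lambda .
\end{align*}
This is (\ref{mainid}).

Each of the two conjectures implies $z\in\Delta_\bq$. We may therefore assume that $\Delta=q\cdot z\cdot\bz$ with $q\in\bq_{>0}$. By (\ref{mainid}) we then have
\[\vartheta_p(z)\cdot\bz_p=q^{-1}c_p(\X,n)\cdot\Lambda ,\]
so Conjecture \ref{tnc} holds at $p$ if and only if $v_p(q)=v_p(c_p(\X,n))$. It holds at all $p$ if and only if the product (\ref{Cdef}) is finite and equal to $q$, which is Conjecture \ref{fmconj}.
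\end{proof}

\end{document}
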